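\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}

\title[Generic existence of inertial manifolds]{Generic existence of inertial manifolds in time delay systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An inertial manifold reduces the long-time dynamics of a delay equation to an ordinary differential equation. The general criteria for its existence require a small delay or a small nonlinearity. We prove that inertial manifolds are nevertheless generic. Every Lipschitz delay equation, with any delay $\tau$, acquires one robustly when a suitable, arbitrarily small linear term with memory $h>\tau$ is added. A generic memory kernel does this for all nonlinearities at once and at every nonzero coupling strength. A perturbation of size $\varepsilon$ yields dimension at most $\varepsilon^{-\tau/(h-\tau)-o(1)}$. For manifolds tangent to dominant spectral subspaces, this exponent is optimal and $h>\tau$ is necessary. A further $C^1$-small perturbation makes the manifold and its flow real analytic. The construction also applies to parabolic equations without spectral gaps. In particular, the two-dimensional Navier--Stokes equations acquire an inertial manifold from an exponentially small memory term of finite rank.
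\end{abstract}

\maketitle

\section{Introduction}

The attractor of a smooth dissipative delay differential equation (DDE) has finite Hausdorff dimension \cite{MP76}. Model reduction asks for more, namely an ordinary differential equation that reproduces the long-time dynamics. Such an equation is provided by an inertial manifold, a finite-dimensional invariant Lipschitz manifold that attracts every trajectory exponentially \cite{FST88}. The subject of this paper is whether DDEs typically have one.

The classical answer concerns small delays. It goes back to Ryabov and Driver \cite{Dri68}, and was developed by Chicone \cite{Chi03} and by Chen and Shen \cite{CS19}. The frequency-domain conditions of Smith \cite{Smi92} and Anikushin \cite{Ani20a,Ani20b} are more flexible. They compare the Lipschitz constant of the nonlinearity with the transfer function of the linear part. Buza and Haller \cite{BH25} construct spectral submanifolds (SSMs) at any stationary state of a DDE. They show that an SSM extends to an inertial manifold if a spectral gap is large compared with the Lipschitz constant, and they note how restrictive this condition is. Apart from equations with special structure, such as monotone feedback \cite{KWW99}, the regime of large delay and large nonlinearity lies outside the theory. Yet reduced models of chaotic DDEs are built on the assumption that the attractor lies on an SSM \cite{ABH26}.

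The difficulty is visible for a single delay $\tau$. The real part of the $j$th eigenvalue behaves like $-\tau^{-1}\log j$, so the gaps shrink as one moves to the left. At the same time, a nonlinearity with Lipschitz constant $L$ acts on solutions decaying like $e^{-\gamma t}$ with effective constant $Le^{\gamma\tau}$. Retaining more modes, which is the remedy for reaction--diffusion equations in one space dimension, thus makes both sides of the gap condition worse.

We turn the second effect to our advantage. A linear term with memory $h>\tau$ is amplified by about $e^{\gamma h}$. However small it is, it therefore dominates the nonlinearity at a sufficiently large rate $\gamma$. Size alone does not help, because a single large delayed term produces another chain of closely spaced eigenvalues. The main step is to find a kernel for which this chain jumps across the line $\re z=-\gamma$, and for which the Green function on that line is small (Lemma~\ref{lem:key}). It follows that inertial manifolds exist for an open and dense set of DDEs, with no restriction on the delay or the nonlinearity. To our knowledge, no density result of this kind was available, either in the works above or in the generic theory of retarded equations \cite{HMO02}.

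The closest work in spirit is that of Kuehn and Sulzbach \cite{KS26}, who give a parabolic equation an inertial manifold by adding strong damping to all high modes. Their perturbation is small on regular states but large in operator norm. Our construction also applies to parabolic equations. There it gives a perturbation of finite rank and arbitrarily small norm, at the price of introducing memory.

\subsection{Overview}

Let $X=C([-h,0];\R^n)$ and $x_t(\theta)=x(t+\theta)$. A map $f$ on $X$ has \emph{delay at most $\tau$} if $f(u)$ depends only on $u|_{[-\tau,0]}$. We study
\begin{equation}\label{eq:pert}
\dot x(t)=f(x_t)+\int_0^h k(s)\,x(t-s)\,ds
\end{equation}
with a scalar kernel $k$.

\begin{theorem}\label{thm:intro1}
Let $f:X\to\R^n$ be globally Lipschitz with delay at most $\tau<h$. There are kernels $k\in C_c^\infty(\tau,h)$ of arbitrarily small $L^1$ norm for which \eqref{eq:pert}, and every equation sufficiently Lipschitz-close to it, has an inertial manifold. If $f$ is $C^1$, the manifold is $C^1$ and is an SSM of every stationary state. A generic $k\in L^1(0,h)$ yields inertial manifolds for all such $f$ simultaneously, with arbitrarily large rates of attraction.
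\end{theorem}

The precise statements are Theorems~\ref{thm:main} and~\ref{thm:generic}. Theorem~\ref{thm:sharp} shows that the dimension we obtain has the optimal exponent, and that the requirement $\tau<h$ cannot be removed.

The spectral gap conditions that give $C^2$ smoothness typically fail for SSMs of high dimension \cite[Section 3.1.2]{BH25}. A nonlinear perturbation avoids this obstacle.

\begin{theorem}\label{thm:intro2}
Every globally Lipschitz $C^1$ equation with delay less than $h$ is a $C^1$ limit of equations that have a real analytic inertial manifold carrying a real analytic flow.
\end{theorem}

This is made precise in Theorem~\ref{thm:analytic}, and parabolic equations are treated in Theorem~\ref{thm:parabolic}. Section~\ref{sect:setting} fixes the setting, Section~\ref{sect:results} states the results and Section~\ref{sect:examples} gives examples. The kernel is constructed in Section~\ref{sect:key}, and the theorems are proved in Sections~\ref{sect:proofmain}--\ref{sect:proofparabolic}. Appendix~\ref{sect:appendix} contains the invariant manifold argument on which they rely.

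\section{Delay equations}\label{sect:setting}

\subsection{Setting}

To treat DDEs and parabolic equations together, let $A\ge0$ be a self-adjoint operator with compact resolvent on a real Hilbert space $H$. Fix $0\le\alpha<1$, and set $V=\mathrm{dom}((1+A)^\alpha)$ and $X=C([-h,0];V)$. We consider mild solutions of
\begin{equation}\label{eq:F}
\dot x+Ax=F(x_t),
\end{equation}
where $F:X\to H$ is globally Lipschitz. They define a global semiflow $\varphi_t$ on $X$, which is Lipschitz uniformly for bounded $t$; see \cite{Hen81,TW78}. The \emph{DDE case} is $H=V=\R^n$, $A=0$. The general case is needed only for Theorem~\ref{thm:parabolic} and its application.

For $\gamma>0$ and $I=\R$ or $I=\R^{\le0}$, let $BC^\gamma(I)$ be the space of continuous $x:I\to V$ with
\[
|x|_\gamma=\sup_{t\in I}e^{\gamma t}|x(t)|_V<\infty .
\]
The space $L^\infty_\gamma$ of measurable functions $\R\to H$ is defined in the same way. For $R:X\to H$, let $\lip_\gamma(R)$ be the Lipschitz constant with respect to the norm $\sup_\theta e^{\gamma\theta}|u(\theta)|_V$ on $X$. Then
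\[
e^{\gamma t}|R(x_t)-R(y_t)|_H\le\lip_\gamma(R)\,|x-y|_\gamma ,
\]
and
\begin{equation}\label{eq:lipgamma}
\lip_\gamma(R)\le e^{\gamma\tau}\lip(R)\qquad\text{if $R$ has delay at most $\tau$.}
\end{equation}

\subsection{Inertial manifolds}

Set
\begin{equation}\label{eq:W}
W^\gamma=\{x_0\;|\;x\in BC^\gamma(\R^{\le0})\text{ solves \eqref{eq:F} on }\R^{\le0}\}.
\end{equation}
These sets increase with $\gamma$. They contain every bounded entire orbit, and hence the global attractor if there is one.

\begin{definition}\label{def:IM}
We call $W^\gamma$ a \emph{spectral inertial manifold} of rate $\gamma$ if the following hold.
\begin{enumerate}[label=(I.\arabic*)]
\item\label{I1} (Graph) There are a bounded projection $P$ of finite rank on $X$ and a globally Lipschitz map $K:\mathrm{im}(P)\to X$ with $P\circ K=\id$ and $\mathrm{im}(K)=W^\gamma$.
\item\label{I2} (Invariance) Each $\varphi_t$ restricts to a bi-Lipschitz bijection of $W^\gamma$.
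\item\label{I3} (Attractivity) There are a constant $C$ and a continuous retraction $\pi:X\to W^\gamma$ commuting with $\varphi_t$ such that
\[
|\varphi_t(u)-\varphi_t(\pi(u))|_X\le Ce^{-\gamma t}\,\mathrm{dist}(u,W^\gamma),\qquad u\in X,\ t\ge0 .
\]
\item\label{I4} (Smoothness and tangency) If $F$ is $C^1$, so is $K$. In the DDE case, $W^\gamma$ is then tangent at every stationary state to the spectral subspace of the eigenvalues with $\re\lambda>-\gamma$.
\end{enumerate}
\end{definition}

Such a set is in particular an inertial manifold in the sense of \cite{FST88,BH25}. We say that $B\in\mathcal L(X,H)$ has \emph{gain $\Gamma$ at rate $\gamma$} if:
\begin{enumerate}[label=(G.\arabic*)]
\item\label{G1} for each $g\in L^\infty_\gamma$, the equation $\dot x+Ax=Bx_t+g$ has exactly one solution $\GG g\in BC^\gamma(\R)$, and $|\GG g|_\gamma\le\Gamma|g|_\gamma$;
\item\label{G2} the space $E$ of solutions in $BC^\gamma(\R^{\le0})$ of $\dot x+Ax=Bx_t$ is finite dimensional.
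\end{enumerate}

\begin{proposition}\label{prop:criterion}
Suppose that $F=B+R$, where $B$ has gain $\Gamma$ at rate $\gamma>0$, and that
\begin{equation}\label{eq:q}
q:=\Gamma\,\lip_\gamma(R)<1 .
\end{equation}
Then $W^\gamma$ is a spectral inertial manifold of dimension $\dim E$.
\end{proposition}

Criteria of this type are well known; see Miklav\v{c}i\v{c} \cite{Mik91}, Latushkin and Layton \cite{LL99}, Zelik \cite{Zel14} and, for DDEs, \cite{Ani20a,Ani20b}. We prove this version in Appendix~\ref{sect:appendix}. By \eqref{eq:lipgamma} with $\tau=h$, condition \eqref{eq:q} persists under perturbations of $F$ with sufficiently small Lipschitz constant.

\subsection{Scalar kernels}

Let $\WW$ be the Banach algebra of Fourier transforms $\hat\mu(\omega)=\int e^{-\ii\omega t}d\mu(t)$ of finite measures on $\R$, normed by the total variation $\|\mu\|$. Its norm dominates the supremum norm and is invariant under dilations. The Cauchy--Schwarz inequality and Plancherel's theorem give
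\begin{equation}\label{eq:H1}
\|M\|_\WW\le C\|M\|_{H^1(\R)} .
\end{equation}
For a finite real measure $k$ on $[0,h]$ and $\gamma\ge0$, set
\[
B_ku=\int u(-s)\,dk(s),\quad \Delta_k(z)=z-\int e^{-zs}dk(s),\quad \|k\|_\gamma=\int e^{\gamma s}d|k|(s).
\]
Let $N(k,\gamma)$ be the number of zeros of $\Delta_k$ in $\re z>-\gamma$, counted with multiplicity. Let
\[
\Gamma(k,\gamma)=\big\|\,\omega\mapsto1/\Delta_k(-\gamma+\ii\omega)\,\big\|_\WW ,
\]
with the value $\infty$ if this function is not in $\WW$.

\begin{lemma}\label{lem:scalar}
Suppose $\Gamma=\Gamma(k,\gamma)<\infty$.
\begin{enumerate}[label=\upshape(\roman*)]
\item In the DDE case with $\gamma>0$, the operator $B_k$ has gain $\Gamma$ at rate $\gamma$, and $\dim E=nN(k,\gamma)$.
\item If $\Gamma\|k'\|_\gamma<1$, then $\Gamma(k+k',\gamma)\le\Gamma/(1-\Gamma\|k'\|_\gamma)$ and $N(k+k',\gamma)=N(k,\gamma)$.
\end{enumerate}
\end{lemma}

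\begin{proof}
The function $v=e^{\gamma t}x$ transforms $\dot x=B_kx_t+g$ into $\dot v=\nu*v+\tilde g$, where $\nu=\gamma\delta_0+e^{\gamma s}k$ and $\tilde g=e^{\gamma t}g$. We have $\ii\omega-\hat\nu(\omega)=\Delta_k(-\gamma+\ii\omega)$. Let $G$ be the measure whose transform is the reciprocal of this function. It is real, and it is an $L^1$ function because $\hat G\in L^2$. Moreover, $G'-\nu*G=\delta_0$. Hence $G*\tilde g$ is a bounded solution, and every bounded solution satisfies $v=(G'-\nu*G)*v=G*\tilde g$. This proves \ref{G1}.

There is no eigenvalue on $\re z=-\gamma$. By the spectral decomposition for linear DDEs \cite[Chapter IV]{DGVW95}, $E$ is the sum of the generalized eigenspaces to the right of this line. Its dimension is the number of zeros of the characteristic determinant $\Delta_k^n$ there. Part (ii) follows from a Neumann series in $\WW$ and from Rouch\'e's theorem on large half-discs.
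\end{proof}

\section{Statement of results}\label{sect:results}

Until Section~\ref{sect:parabolic} we are in the DDE case. For $r\in\mathbb N$, let $\XX^r$ be the Banach space of $C^r$ maps $F:X\to\R^n$ with finite norm
\[
\|F\|_{\XX^r}=|F(0)|+\sum_{j=1}^r\sup_X\|D^jF\| .
\]
Let $\XX^{\lip}$ be the space of Lipschitz maps, with norm $|F(0)|+\lip(F)$. In each of these spaces, $\XX^r_\circ$ denotes the closure of the maps with delay less than $h$. It also contains distributed delays $\int_0^h a(s)\phi(u(-s))\,ds$ over the whole window, for $a\in L^1$ and $\phi$ with the corresponding bounds. The norm of $B_k$ in each space is $\|k\|$.

\begin{theorem}\label{thm:main}
Let $0\le\tau<h$, $\vartheta>\tau/(h-\tau)$ and $L>0$. There is $c>0$ such that for every sufficiently small $\varepsilon>0$ one can find
\[
k\in C_c^\infty(\tau,h),\quad \|k\|_{L^1}\le\varepsilon,\qquad\text{and}\qquad\gamma\ge c\log(1/\varepsilon)
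\]
with the following property. For every $n$ and every $f:X\to\R^n$ with delay at most $\tau$ and $\lip(f)\le L$, equation \eqref{eq:pert} has a spectral inertial manifold of rate $\gamma$ and dimension at most $n\varepsilon^{-\vartheta}$. The same holds for all right-hand sides in a neighbourhood of $f+B_k$ in $\XX^{\lip}$.
\end{theorem}

\begin{corollary}\label{cor:dense}
Let $r\in\mathbb N\cup\{\lip\}$ and $\gamma_0>0$. The maps $F$ for which $\dot x=F(x_t)$ has a spectral inertial manifold of rate at least $\gamma_0$ contain an open and dense subset of $\XX^r_\circ$.
\end{corollary}

For all these equations, the flow on the bounded entire orbits is bi-Lipschitz conjugate to that of an ordinary differential equation. Explicitly, let $x^y$ be the solution in \eqref{eq:W} with $Px^y_0=y$. The reduced equation is
\[
\dot y=P\big[\theta\mapsto F(x^y_\theta)\big].
\]

The next theorem shows that the kernel need not be adapted to the equation at all.

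\begin{theorem}\label{thm:generic}
Let $0\le h_0<h$. There is a dense $G_\delta$ set $\mathcal K\subset L^1(h_0,h)$ with the following property. For every $k\in\mathcal K$, every real $\varepsilon\ne0$, every $n$ and every globally Lipschitz $f:X\to\R^n$ with delay less than $h$, the equation
\[
\dot x(t)=f(x_t)+\varepsilon\int_{h_0}^hk(s)\,x(t-s)\,ds
\]
has spectral inertial manifolds $W^{\gamma_1}\subset W^{\gamma_2}\subset\cdots$ with $\gamma_j\to\infty$.
\end{theorem}

\begin{remark}\label{rem:cutoff}
If $f$ is only Lipschitz on bounded sets, apply the results to $u\mapsto f(\sigma\circ u)$, where $\sigma:\R^n\to\R^n$ is smooth, compactly supported and equal to the identity on a large ball. This preserves the delay and the smoothness of $f$. The resulting manifold contains every entire solution of the untruncated equation \eqref{eq:pert} with values in that ball.
\end{remark}

\subsection{Optimality}

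For the lower bounds we assume the following.
\begin{enumerate}[label=(A.\arabic*)]
\item\label{A1} $n=1$ and $F_0(u)=-\mu u(0)+\phi(u(-\tau))$, where $\mu\ge0$, $0<\tau\le h$, and $\phi\in C^2(\R)$ has bounded derivative. There are stationary states $x_+$ and $x_-$ at which $b_\pm=\phi'(x_\pm)$ satisfy
\[
b_+>\mu,\qquad b_-\tau e^{\mu\tau}<-1/e .
\]
\end{enumerate}
Let $d(\varepsilon)$ be the least dimension of a spectral inertial manifold among all $F\in\XX^1$ with $\|F-F_0\|_{\XX^1}\le\varepsilon$. Nonlinear perturbations are allowed here.

\begin{theorem}\label{thm:sharp}
Assume \ref{A1}.
\begin{enumerate}[label=\upshape(\roman*)]
\item If $h>\tau$, then $d(\varepsilon)\ge c\,\varepsilon^{-\tau/(h-\tau)}$ for some $c>0$ and all small $\varepsilon$. Consequently,
\[
\lim_{\varepsilon\to0}\frac{\log d(\varepsilon)}{\log(1/\varepsilon)}=\frac{\tau}{h-\tau}.
\]
\item If $h=\tau$, then no $F$ sufficiently close to $F_0$ in $\XX^1$ has a spectral inertial manifold.
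\end{enumerate}
\end{theorem}

Thus $\XX^1_\circ$ cannot be replaced by $\XX^1$ in Corollary~\ref{cor:dense}. The lower bounds use only the tangency in \ref{I4} at two stationary states, and the rates at these states may even differ.

\subsection{Analytic inertial manifolds}

\begin{theorem}\label{thm:analytic}
Let $F\in\XX^1_\circ$ and $\varepsilon>0$. There is $\widetilde F\in\XX^1_\circ$ with $\|\widetilde F-F\|_{\XX^1}<\varepsilon$ such that $\dot x=\widetilde F(x_t)$ has a spectral inertial manifold which is the image of a real analytic embedding $\widetilde K:\R^d\to X$. This embedding conjugates the flow of a real analytic vector field to the flow on the manifold. If $F$ has delay less than $h$ and is of class $C^r$, $r\in\mathbb N\cup\{\infty,\omega\}$, then $\widetilde F$ can be chosen with the same two properties.
\end{theorem}

In particular, any dynamical phenomenon on bounded entire orbits that occurs throughout a nonempty open subset of $\XX^1_\circ$ is realized by an analytic ordinary differential equation.

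\subsection{Parabolic equations}\label{sect:parabolic}

We return to the general setting of Section~\ref{sect:setting}. Let $P_\Lambda$ be the spectral projection of $A$ for $[0,\Lambda]$, and consider
\begin{equation}\label{eq:parabolic}
\dot x+Ax=f(x_t)+\int_0^hk(s)\,P_\Lambda x(t-s)\,ds .
\end{equation}
Nothing is assumed about the gaps in the spectrum of $A$.

\begin{theorem}\label{thm:parabolic}
Let $f:X\to H$ be globally Lipschitz with delay at most $\tau<(1-\alpha)h$.
\begin{enumerate}[label=\upshape(\roman*)]
\item For every $\varepsilon>0$ there are $\Lambda$ and $k\in C^\infty_c(\tau,h)$ with $\|k\|_{L^1}<\varepsilon$ such that \eqref{eq:parabolic} has a spectral inertial manifold.
\item If $\tau=0$, then for every sufficiently large $\Lambda$ there is $k\in C_c^\infty(0,h)$ with
\[
\|k\|_{C^j}\le C_je^{-h\Lambda/4}\qquad\text{for all }j\ge0
\]
such that \eqref{eq:parabolic} has a spectral inertial manifold of rate $\Lambda/2$ and dimension at most $C\Lambda\log\Lambda\cdot\mathrm{rank}\,P_\Lambda$. The constants do not depend on $\Lambda$.
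\end{enumerate}
\end{theorem}

Without the memory term, such equations need not have even a Lipschitz inertial manifold \cite{EKZ13}.

\section{Examples}\label{sect:examples}

\subsection{The Mackey--Glass equation}

The equation
\[
\dot x(t)=-x(t)+\frac{2x(t-\tau)}{1+x(t-\tau)^{10}}
\]
is globally Lipschitz. It satisfies \ref{A1} with $x_+=0$, $x_-=1$, $b_+=2$ and $b_-=-4$ whenever $\tau\ge0.1$. This includes the value $\tau=1.7$ at which chaos is commonly studied.

For every $h>\tau$, Theorem~\ref{thm:main} gives an arbitrarily small linear term after whose addition the whole global attractor lies on a single $C^1$ manifold. This manifold is an SSM of every stationary state. The assumption made in \cite{ABH26} thus holds, in a sufficiently high dimension, for equations arbitrarily close to the given one. For $h=2\tau$, the least dimension attainable at distance $\varepsilon$ is $\varepsilon^{-1+o(1)}$.

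One may also use the term $\int k(s)[x(t-s)-x(t)]\,ds$, which leaves the stationary states unchanged. Its undelayed part is simply absorbed into $f$.

\subsection{The two-dimensional Navier--Stokes equations}

Consider a smooth bounded planar domain with no-slip conditions, or a two-dimensional torus with zero mean flow. Let $H$ be the usual space of solenoidal $L^2$ fields. Let $A$ be the Stokes operator multiplied by the viscosity, with first eigenvalue $\lambda_1>0$. Write $\mathcal N$ for the quadratic term, fix a force $f_0\in H$ and any $h>0$, and consider
\begin{equation}\label{eq:NS}
\dot v+Av+\mathcal N(v)=f_0+\int_0^hk(s)\,P_\Lambda v(t-s)\,ds .
\end{equation}
With $\alpha=3/4$, the map $\mathcal N:V\to H$ is bounded and quadratic.

If $\|k\|_{L^1}\le\lambda_1/2$, the energy estimate gives
\[
\frac{d}{dt}|v|_H\le-\lambda_1|v|_H+|f_0|_H+\frac{\lambda_1}2\sup_{[t-h,t]}|v|_H .
\]
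Hence $|v|_H$ is bounded and $\limsup_{t\to\infty}|v|_H\le2|f_0|_H/\lambda_1$. The right-hand side of \eqref{eq:NS} is therefore eventually bounded in $H$ by $2|f_0|_H+1$. The standard estimates \cite{Tem97} give an absorbing ball in $H^1$. Since $\mathcal N$ is bounded from $\mathrm{dom}(A^{1/2})$ to $\mathrm{dom}(A^{-1/8})$, variation of constants gives one in $V$. Its radius is independent of $k$ and $\Lambda$.

As is customary \cite{FST88}, we truncate $\mathcal N$ smoothly outside this ball. Theorem~\ref{thm:parabolic}(ii) then gives a $C^1$ inertial manifold for the truncated equation, at every viscosity, with a kernel of size $O(e^{-h\Lambda/4})$. Every solution of \eqref{eq:NS} itself eventually solves the truncated equation. It therefore converges at rate $\Lambda/2$ to a trajectory on the manifold.

\section{A linear equation with a small Green function}\label{sect:key}

Fix $0<a<b\le h$ and let $m=(a+b)/2$. Choose a real even $w_0\in C_c^\infty(\R)$ with support in $|t|<(b-a)/4$ and $\int w_0^2=1$. Then $w=w_0*w_0$ satisfies $w(0)=1$ and $\hat w\ge0$. Thus $p=\hat w/2\pi$ is an even, analytic, rapidly decreasing probability density. Its tail
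\[
S(\xi)=\int_\xi^\infty p
\]
decreases strictly from $1$ to $0$, with $S(0)=1/2$. Define
\[
\kappa_\Omega(s)=\Omega\,w(s-m)\,\frac{\sin\Omega(s-m)}{\pi(s-m)},\qquad
Z=\{1/S(\xi)\;|\;m\xi\in\pi+2\pi\mathbb Z\}.
\]
Then $\kappa_\Omega\in C_c^\infty(a,b)$. The set $Z$ meets each compact subset of $(1,\infty)$ in finitely many points, and $2\notin Z$. We call $\Omega$ \emph{admissible} if $m\Omega\in\pi/2+2\pi\mathbb N$.

\begin{lemma}\label{lem:key}
Let $J\subset(1,\infty)\setminus Z$ be compact. There is $C_0$ such that, for all $c\in J$ and all sufficiently large admissible $\Omega$,
\[
\|\kappa_\Omega\|_{L^1}\le C_0\,\Omega\log\Omega,\qquad
\Gamma(c\kappa_\Omega,0)\le C_0\frac{\log\Omega}{\Omega},\qquad
\Big|N(c\kappa_\Omega,0)-\frac{m\Omega}{\pi}\Big|\le C_0 .
\]
\end{lemma}

The kernel is a delayed low-pass filter. Below the frequency $\Omega$ it dominates the derivative, and above $\Omega$ the derivative dominates it. The transition takes place in a window of bounded length. The two terms have equal modulus essentially only once in this window, and we arrange that they do not cancel there.

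\begin{proof}
All constants below are independent of $c\in J$ and of $\Omega$. The function $w(t)\sin(\Omega t)/(\pi t)$ is bounded by $\min\{\Omega,1/|t|\}$ and is supported in a fixed interval. Its $L^1$ norm is therefore at most $C\log\Omega$, which proves the first bound. Its Fourier transform is
\[
\chi(\omega)=S(\omega-\Omega)-S(\omega+\Omega),\qquad 0\le\chi\le1,\qquad\|\chi\|_\WW\le C\log\Omega .
\]
We must estimate the reciprocal of
\[
D(\omega):=\frac{\Delta_{c\kappa_\Omega}(\ii\omega)}{\Omega}=\frac{\ii\omega}{\Omega}-ce^{-\ii m\omega}\chi(\omega).
\]
Note that $D(-\omega)=\overline{D(\omega)}$ and $|D'|\le C$.

\emph{Step 1: $D$ is bounded away from zero.} Choose $\xi_0>0$ such that $cS(-\xi_0)>1$ and $cS(\xi_0)<1/2$ for all $c\in J$. For $0\le\omega\le\Omega-\xi_0$ and large $\Omega$,
\begin{equation}\label{eq:inner}
\re\big(-e^{\ii m\omega}D(\omega)\big)\ge c\big(S(-\xi_0)-S(\Omega)\big)-1\ge1/C .
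\end{equation}
For $\omega\ge\Omega+\xi_0$,
\begin{equation}\label{eq:outer}
\mathrm{Im}\,D(\omega)\ge1-cS(\xi_0)\ge1/2 .
\end{equation}
Admissibility means $e^{-\ii m\Omega}=-\ii$. Hence, as $\Omega\to\infty$,
\[
D(\Omega+\xi)\longrightarrow\ii\big(1+ce^{-\ii m\xi}S(\xi)\big)
\]
uniformly for $|\xi|\le\xi_0$ and $c\in J$. The limit can vanish only if $e^{-\ii m\xi}=-1$ and $cS(\xi)=1$, which would put $c$ in $Z$. By compactness, $|D|\ge1/C$ on all of $\R$.

\emph{Step 2: two comparison functions.} Let $\beta_1$ be the triangle wave
\[
\beta_1(y)=\frac8{\pi^2}\sum_{j\ge0}\frac{(-1)^j}{(2j+1)^2}\sin\frac{(2j+1)\pi y}2 ,
\]
familiar from the classical proof of Bernstein's inequality. It equals $y$ on $[-1,1]$, and $\|\beta_1\|_\WW=1$. Let $\beta_2(y)=y$ for $|y|\le1$ and $\beta_2(y)=1/y$ otherwise, so that $\beta_2\in H^1(\R)$. Set
\[
M_1(\omega)=\frac1{\ii\beta_1(\omega/\Omega)-ce^{-\ii m\omega}},\qquad M_2(\omega)=-\ii\beta_2(\omega/\Omega).
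\]
Dilation invariance, a Neumann series and \eqref{eq:H1} give
\[
\|M_1\|_\WW\le\frac1{c-1},\qquad\|M_2\|_\WW\le C .
\]
The functions $M_1$, $M_2$ and, by Step 1, $1/D$ are uniformly bounded and uniformly Lipschitz.

\emph{Step 3: the remainder.} Define the continuous function $\mathcal R$ by
\begin{equation}\label{eq:split}
\frac1D=\chi M_1+(1-\chi)M_2+\mathcal R .
\end{equation}
For $|\omega|\le\Omega$ we have $D-1/M_1=ce^{-\ii m\omega}(1-\chi)$. For $|\omega|\ge\Omega$ we have $D-1/M_2=-ce^{-\ii m\omega}\chi$. Therefore
\[
\mathcal R=\begin{cases}
(1-\chi)\,\big[M_1-M_2-ce^{-\ii m\omega}M_1/D\big],&|\omega|\le\Omega,\\[2pt]
\chi\,\big[M_2-M_1+ce^{-\ii m\omega}M_2/D\big],&|\omega|\ge\Omega .
\end{cases}
\]
The brackets are uniformly bounded and uniformly Lipschitz. In both regions the factor in front is at most $2S\big(\big||\omega|-\Omega\big|\big)$, and its derivative is bounded in modulus by $p(\omega-\Omega)+p(\omega+\Omega)$. These two majorants are bounded in $L^2(\R)$ independently of $\Omega$, so $\|\mathcal R\|_{H^1}\le C$. Now \eqref{eq:H1} and \eqref{eq:split} give $\|1/D\|_\WW\le C\log\Omega$, which is the second bound.

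\emph{Step 4: counting zeros.} Since $\Delta_{c\kappa_\Omega}(z)/z\to1$ at infinity in $\re z\ge0$, the argument principle gives
\[
N(c\kappa_\Omega,0)=\frac12-\frac1\pi\big[\arg D\big]_{\omega=0}^{\omega=\infty}.
\]
By \eqref{eq:inner}, the argument changes by $-m\Omega+O(1)$ on $[0,\Omega-\xi_0]$. It changes by $O(1)$ on $[\Omega-\xi_0,\Omega+\xi_0]$, because $|D'/D|\le C$. By \eqref{eq:outer}, it changes by at most $\pi$ afterwards.
\end{proof}

We now move this estimate to the line $\re z=-\gamma$. Put
\begin{equation}\label{eq:k}
k_{\Omega,\gamma}(s)=e^{-\gamma s}\kappa_\Omega(s),\qquad\text{so that}\qquad\|k_{\Omega,\gamma}\|_{L^1}\le C_0e^{-\gamma a}\,\Omega\log\Omega .
\end{equation}

\begin{corollary}\label{cor:shift}
In the setting of Lemma~\ref{lem:key}, let $\gamma>0$ and a measure $k'$ satisfy
\[
\gamma+\|k'\|_\gamma\le\frac{\Omega}{2C_0\log\Omega}.
\]
Then $k=ck_{\Omega,\gamma}+k'$ satisfies $\Gamma(k,\gamma)\le2C_0\Omega^{-1}\log\Omega$ and $|N(k,\gamma)-m\Omega/\pi|\le C_0$.
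\end{corollary}

\begin{proof}
The measure $ck_{\Omega,\gamma}-\gamma\delta_0$ has characteristic function $\Delta_{c\kappa_\Omega}(z+\gamma)$. Apply Lemma~\ref{lem:scalar}(ii) with the perturbation $\gamma\delta_0+k'$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:generic}}\label{sect:proofmain}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:dense}]
Choose $\tau<\sigma<a<b<h$ and $\vartheta_1$ such that
\[
\vartheta_0:=\frac{\sigma}{a-\sigma}<\vartheta_1<\vartheta .
\]
Let $\Omega$ be the least admissible number above $\varepsilon^{-\vartheta_1}$, and set
\[
\gamma=\sigma^{-1}\log\Omega,\qquad k=2k_{\Omega,\gamma}.
\]
For small $\varepsilon$, \eqref{eq:k} gives
\[
\|k\|_{L^1}\le2C_0\,\Omega^{-1/\vartheta_0}\log\Omega\le\Omega^{-1/\vartheta_1}\le\varepsilon .
\]
Corollary~\ref{cor:shift} applies with $c=2$ and $k'=0$. It gives $1\le N(k,\gamma)\le\varepsilon^{-\vartheta}$ and, together with \eqref{eq:lipgamma},
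\begin{equation}\label{eq:qsmall}
\Gamma(k,\gamma)\,\lip_\gamma(f)\le2C_0L\,\Omega^{\tau/\sigma-1}\log\Omega\longrightarrow0\qquad(\varepsilon\to0).
\end{equation}
By Lemma~\ref{lem:scalar}(i), Proposition~\ref{prop:criterion} applies with $B=B_k$ and $R=f$. Since \eqref{eq:q} is an open condition, this proves the theorem. The corollary follows because maps with delay less than $h$ are dense in $\XX^r_\circ$, and $B_k\in\XX^r_\circ$ has norm at most $\varepsilon$.
\end{proof}

\begin{remark}[Discrete delays]
The kernel in Theorem~\ref{thm:main} can be replaced by finitely many discrete delays. Cut $[a,b]$ into intervals of length at most $\eta$, and move the mass of $\nu=e^{\gamma s}k$ in each interval to its right endpoint. Call the result $\nu^\eta$. For the Green function $G$ of Lemma~\ref{lem:scalar},
\[
\|G*(\nu^\eta-\nu)\|_{L^1}\le\|\nu\|\sup_{|s|\le\eta}\|G(\cdot-s)-G\|_{L^1}\longrightarrow0 .
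\]
A Neumann series and Rouch\'e's theorem show that $k^\eta=e^{-\gamma s}\nu^\eta$ satisfies $\Gamma(k^\eta,\gamma)\to\Gamma(k,\gamma)$, and that $N(k^\eta,\gamma)=N(k,\gamma)$ for small $\eta$. Moreover, $\|k^\eta\|\le\|k\|$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Let $\tau_j=(1-1/j)h$. For a compact $J\subset\R\setminus\{0\}$, let $\mathcal O_j(J)$ be the set of $k\in L^1(h_0,h)$ such that for every $\varepsilon\in J$ there is $\gamma\ge j$ with
\[
e^{\gamma\tau_j}\,\Gamma(\varepsilon k,\gamma)<1/j .
\]
This set is open, by Lemma~\ref{lem:scalar}(ii) and the compactness of $J$.

We first record the basic perturbation step. Let $k_0$ vanish on $(t_0,h)$, and let $\max\{t_0,\tau_j,h_0\}<a<b<h$. Let $Z$ be the set associated with $(a,b)$ in Section~\ref{sect:key}. Suppose that $J'$ is compact and that $\rho J'\subset(1,\infty)\setminus Z$ for some $\rho\in\R$. We claim:
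\begin{equation}\label{eq:claim}
\text{$k_0$ is a limit of kernels in $\mathcal O_j(J')$ that vanish on $(b,h)$.}
\end{equation}
Choose $\sigma$ with $\max\{t_0,\tau_j\}<\sigma<a$. Put $\gamma=\sigma^{-1}\log\Omega$ and $k=k_0+\rho k_{\Omega,\gamma}$. By \eqref{eq:k}, $k\to k_0$ as $\Omega\to\infty$. For $\varepsilon\in J'$ we have $\|\varepsilon k_0\|_\gamma\le C\Omega^{t_0/\sigma}$. Hence Corollary~\ref{cor:shift} applies with $c=\varepsilon\rho$ and $k'=\varepsilon k_0$ once $\Omega$ is large and admissible. It gives
\[
e^{\gamma\tau_j}\Gamma(\varepsilon k,\gamma)\le2C_0\,\Omega^{\tau_j/\sigma-1}\log\Omega\longrightarrow0
\]
uniformly on $J'$, which proves \eqref{eq:claim}.

Now let $J=[1/j,j]$ or $J=[-j,-1/j]$. We show that $\mathcal O_j(J)$ is dense by using the step twice, so that the second use covers the values of $\varepsilon$ missed by the first. Any nonempty open set $\mathcal U\subset L^1(h_0,h)$ contains a kernel $k_0$ vanishing on some interval $(t_0,h)$. Choose
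\[
\max\{t_0,\tau_j,h_0\}<a_1<b_1<a_2<b_2<h,
\]
with associated sets $Z_1$ and $Z_2$. Choose $\rho_1,\rho_2$ with $\rho_iJ\subset(1,\infty)$ such that the finite sets $J\cap\rho_i^{-1}Z_i$ are disjoint. Given $\rho_1$, disjointness excludes only countably many $\rho_2$. We can then write $J=J_1\cup J_2$, with $J_i$ compact and $\rho_iJ_i\cap Z_i=\emptyset$.

By \eqref{eq:claim}, the open set $\mathcal U\cap\mathcal O_j(J_1)$ contains a kernel that vanishes on $(b_1,h)$. Applying \eqref{eq:claim} to this kernel shows that $\mathcal U$ meets $\mathcal O_j(J_1)\cap\mathcal O_j(J_2)=\mathcal O_j(J)$.

By Baire's theorem,
\[
\mathcal K=\bigcap_{j\ge2}\Big(\mathcal O_j([1/j,j])\cap\mathcal O_j([-j,-1/j])\Big)
\]
is a dense $G_\delta$ set. Let $k\in\mathcal K$, and let $\varepsilon$ and $f$ be as in the statement. For every large $j$ there is $\gamma\ge j$ with $\Gamma(\varepsilon k,\gamma)\lip_\gamma(f)\le\lip(f)/j<1$. Proposition~\ref{prop:criterion} gives the manifolds, and they are nested by \eqref{eq:W}.
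\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}

Comparing the spectra at two stationary states is a known way to exclude inertial manifolds for parabolic equations \cite{MSS93}. We use the parity form of this argument, as in \cite{Rom00,EKZ13}, and determine how far into the left half-plane it survives a perturbation.

\begin{proof}
Let $\|F-F_0\|_{\XX^1}\le\varepsilon$. Since $b_\pm\ne\mu$, the equation $\dot x=F(x_t)$ has stationary states within $C\varepsilon$ of $x_\pm$ when $\varepsilon$ is small. As $\phi$ is $C^2$, their characteristic functions are
\[
\Delta_\pm(z)=z+\mu-b_\pm e^{-\tau z}+\mathcal E_\pm(z),\qquad
|\mathcal E_\pm|+|\mathcal E_\pm'|\le C\varepsilon\max\{1,e^{-h\re z}\}.
\]
Fix a small $\eta>0$, depending only on $F_0$ and $h$, and let $\varepsilon<\eta$. Define $\gamma_\varepsilon$ by $\varepsilon e^{(h-\tau)\gamma_\varepsilon}=\eta$ if $h>\tau$, and put $\gamma_\varepsilon=\infty$ if $h=\tau$. Then
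\begin{equation}\label{eq:error}
|\mathcal E_\pm(z)|+|\mathcal E_\pm'(z)|\le C\eta\max\{1,e^{-\tau\re z}\}\qquad\text{for }\re z>-\gamma_\varepsilon .
\end{equation}
Let $N_\pm(\gamma)$ count the zeros of $\Delta_\pm$ in $\re z>-\gamma$.

On the real axis, $z+\mu-b_-e^{-\tau z}$ has minimum $\tau^{-1}(\log(|b_-|\tau)+\mu\tau+1)$, which is positive by \ref{A1}. This function is therefore at least $c\max\{1,e^{-\tau z}\}$. The derivative of $z+\mu-b_+e^{-\tau z}$ has a lower bound of the same form, and $\mu-b_+<0$. If $\eta$ is small, \eqref{eq:error} shows that $\Delta_-$ has no zero on $(-\gamma_\varepsilon,\infty)$. It also shows that $\Delta_+$ has exactly one zero there, which is simple and positive. Nonreal zeros come in conjugate pairs, so
\[
N_+(\gamma)\text{ is odd and }N_-(\gamma)\text{ is even for all finite }\gamma\in(0,\gamma_\varepsilon].
\]

Suppose that a $C^1$ manifold of dimension $d$ is tangent at the two stationary states to the spectral subspaces of $\re\lambda>-\gamma_\pm$, where $\gamma_\pm>0$. Then $d=N_+(\gamma_+)=N_-(\gamma_-)$, so one of $\gamma_\pm$ exceeds $\gamma_\varepsilon$. If $h=\tau$ this is impossible, which proves (ii). If $h>\tau$, it gives $d\ge\min_\pm N_\pm(\gamma_\varepsilon)$.

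To count these zeros, put
\[
\omega_j=(2\pi j\mp\pi/2)/\tau,\qquad z_j=\ii\omega_j-\tau^{-1}\log(\omega_j/|b_\pm|),
\]
so that $b_\pm e^{-\tau z_j}=\ii\omega_j$. The discs of radius $1/\tau$ about the points $z_j$ are disjoint. They lie in $\re z>-\gamma_\varepsilon$ for $1\le j\le ce^{\tau\gamma_\varepsilon}$, and on them \eqref{eq:error} gives
\[
\frac{\Delta_\pm(z_j+\zeta)}{\ii\omega_j}=1-e^{-\tau\zeta}+O\Big(\frac{\log(j+1)}j\Big)+O(\eta).
\]
For small $\eta$, Rouch\'e's theorem gives a zero in each of these discs with $j\ge j_0$, where $j_0$ is independent of $\varepsilon$. Since $e^{\tau\gamma_\varepsilon}=(\eta/\varepsilon)^{\tau/(h-\tau)}$, the lower bound in (i) follows. Theorem~\ref{thm:main} supplies the matching upper bound for the limit.
\end{proof}

\section{Proof of Theorem~\ref{thm:analytic}}

We show that every sufficiently small perturbation of the reduced vector field is induced by a small perturbation of the DDE. Vector fields have been realized on invariant manifolds of DDEs before \cite{Ryb94,FM95}. Here we must also keep the equation close to the given one, and keep the manifold inertial.

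By \eqref{eq:qsmall}, after an arbitrarily small perturbation we may assume that $F=B_k+R$, where both terms have delay less than $h$, and
\begin{equation}\label{eq:half}
N(k,\gamma)\ge1,\qquad q=\Gamma(k,\gamma)\lip_\gamma(R)<1/2 .
\end{equation}
If the original map has delay less than $h$, this first perturbation is linear.

We use the following objects from Appendix~\ref{sect:appendix}. The space $E$ is identified with a subspace of $X$ and carries the norm $|\cdot|_\gamma$. The projection $P$ onto $E$ depends only on $B_k$ and $\gamma$. The map $U:E\to BC^\gamma(\R^{\le0})$ assigns to $e$ the backward solution through $K(e)$, and $\lip(U-\id)\le q/(1-q)$.

\subsection{Coordinates that contain the present value}

Choose a zero $\lambda$ of $\Delta_k$ with $\re\lambda>-\gamma$, and let $e_*(t)=\re e^{\lambda t}$. For $v\in\R^n$ we have $e_*v\in E$ and $|e_*v|_\gamma=|v|$. Define a second projection onto $E$ by
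\[
\Pi u=Pu+e_*\cdot(u-Pu)(0),\qquad\text{so that}\qquad(\Pi u)(0)=u(0).
\]
The map $\Pi$ has delay less than $h$. Indeed, if $k$ is supported in $[0,b]$ and $u$ vanishes on $[-b,0]$, then the solution of $\dot x=B_kx_t$ with initial value $u$ vanishes for $t\ge0$, so $Pu=0$.

We have $\Pi K(e)=e+e_*\cdot(U(e)-e)(0)$, and $q/(1-q)<1$ by \eqref{eq:half}. Hence $\Pi\circ K$ is a bi-Lipschitz $C^1$ diffeomorphism of $E$. In particular, $\Pi$ maps $W^\gamma$ bijectively onto $E$. Put $\bar U=U\circ(\Pi\circ K)^{-1}$. In the coordinate $y=\Pi u$, the flow $\psi_t$ on $W^\gamma$ is generated by
\[
Y(y)=\Pi\big[\theta\mapsto F(\bar U(y)_\theta)\big].
\]
This vector field is globally Lipschitz. It is also $C^1$. To see this, note that $y\mapsto\bar U(y)|_{[-2h,0]}$ is $C^1$ by Step 5 of Appendix~\ref{sect:appendix}, and that composition with $F$ is a $C^1$ map from $C([-h,0];X)$ to $X$ \cite{Irw72}.

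Since $\psi_t(y)=\Pi\bar U(y)_t$ for $t\le0$,
\begin{equation}\label{eq:backward}
\|D\psi_t\|\le Ce^{-\gamma t},\qquad|\psi_t(y)|\le C(1+|y|)e^{-\gamma t},\qquad t\le0 .
\end{equation}
Write $\ell y=y(0)$. The identity $(\Pi u)(0)=u(0)$ gives
\begin{equation}\label{eq:output}
\bar U(y)(t)=\ell\psi_t(y),\qquad \ell Y(y)=F(\bar U(y)_0).
\end{equation}
Thus the manifold can be recovered from the reduced flow alone.

\subsection{Realizing a perturbed vector field}

Given a globally Lipschitz $C^1$ vector field $\widetilde Y$ on $E$ with flow $\tilde\psi$, define
\[
\widetilde K(y)(\theta)=\ell\tilde\psi_\theta(y),\qquad\Theta=\Pi\circ\widetilde K,\qquad Q=\ell\widetilde Y-F\circ\widetilde K .
\]

\begin{lemma}\label{lem:realize}
For every $\varepsilon>0$ there is a continuous $\delta:E\to(0,1]$ with the following property. If
\[
|\widetilde Y-Y|+\|D\widetilde Y-DY\|\le\delta\qquad\text{pointwise on }E,
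\]
then $\Theta$ is a diffeomorphism of $E$, and
\[
\widetilde F=F+Q\circ\Theta^{-1}\circ\Pi
\]
satisfies $\|\widetilde F-F\|_{\XX^1}<\varepsilon$. Moreover, $\widetilde K(E)$ is a spectral inertial manifold of rate $\gamma$ for $\widetilde F$, and $\widetilde K$ conjugates $\tilde\psi$ to the flow on it.
\end{lemma}

\begin{proof}
If $\widetilde Y=Y$, then $\Theta=\id$ and $Q=0$ by \eqref{eq:output}. Fix $\eta\in(0,1/2)$. Let $T_j=\{j\le|y|\le j+1\}$ for $j\ge0$, and let $T_j'$ be the closed unit neighbourhood of $\psi_{[-h,0]}(T_j)$. These sets are compact. The family $(T_j')$ is locally finite because $Y$ is globally Lipschitz.

Solutions and their variational equations depend continuously on the vector field, and $DF$ is continuous. Hence there is $\delta_j>0$ such that $\|\widetilde Y-Y\|_{C^1(T_j')}\le\delta_j$ implies
\[
\|D\Theta-\id\|+|Q|+\|DQ\|\le\eta\qquad\text{on }T_j .
\]
Choose a positive continuous $\delta\le1$ with $\delta\le\delta_j$ on each $T_j'$. Then $\Theta$ is a global diffeomorphism with $\lip(\Theta^{-1})\le2$, and $\|\widetilde F-F\|_{\XX^1}\le\eta(1+2\|\Pi\|)$. Take $\eta$ so small that this is less than $\varepsilon$ and that $\widetilde F$ still satisfies \eqref{eq:half} with the same $B_k$. Then $\widetilde F$ has a spectral inertial manifold $\widetilde W^\gamma$, and $\Pi$ maps it bijectively onto $E$.

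For $y\in E$, let $x(t)=\ell\tilde\psi_t(y)$. Then $x_t=\widetilde K(\tilde\psi_t(y))$, and
\[
\dot x(t)=\ell\widetilde Y(\tilde\psi_t(y))=F(x_t)+Q(\tilde\psi_t(y))=\widetilde F(x_t).
\]
To bound $x$ in the past, fix $t\le0$ and differentiate $s\mapsto\psi_{t-s}(\tilde\psi_s(y))$ on $[t,0]$. By \eqref{eq:backward} and $|\widetilde Y-Y|\le1$,
\[
|\tilde\psi_t(y)-\psi_t(y)|\le C\int_t^0e^{-\gamma(t-s)}ds\le\frac C\gamma e^{-\gamma t}.
\]
Hence $x\in BC^\gamma(\R^{\le0})$, and $\widetilde K(E)\subset\widetilde W^\gamma$ by \eqref{eq:W}. Equality holds because $\Pi\circ\widetilde K$ is onto and $\Pi$ is injective on $\widetilde W^\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
Whitney's approximation theorem \cite{Whi34} states that a $C^1$ map on $\R^d$ can be approximated, together with its first derivative, by a real analytic map within any positive continuous error function. We may therefore take $\widetilde Y$ analytic in Lemma~\ref{lem:realize}. Its flow extends holomorphically to a neighbourhood of $[-h,0]\times\{y\}$ for every $y$, so $\widetilde K:E\to X$ is analytic. It is a closed embedding because $\Pi\circ\widetilde K=\Theta$ is an analytic diffeomorphism. Finally, $Q$ and $\widetilde F$ are as smooth as $F$, and $\widetilde F$ has delay less than $h$ because $F$ and $\Pi$ do.
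\end{proof}

\section{Proof of Theorem~\ref{thm:parabolic}}\label{sect:proofparabolic}

\begin{proof}
Choose $\max\{h/2,\tau/(1-\alpha)\}<\sigma<a<b<h$, and apply Lemma~\ref{lem:key} with $J=\{2\}$. For large $\Lambda$, let $\Omega$ be the least admissible number above $8C_0\Lambda\log\Lambda$. Then
\[
C_0\,\Omega^{-1}\log\Omega\le\frac1{4\Lambda}.
\]
Let $0<\gamma\le\Lambda/2$ and $k=2k_{\Omega,\gamma}$, and let $B$ be the memory term in \eqref{eq:parabolic}. We claim that $B$ has gain $C\Lambda^{\alpha-1}$ at rate $\gamma$. In terms of $v=e^{\gamma t}x$ and $\tilde g=e^{\gamma t}g$, the equation in \ref{G1} splits into a low and a high part.

On $P_\Lambda H$ it reads
\[
\dot v=2\kappa_\Omega*v+(\gamma-A)v+P_\Lambda\tilde g .
\]
Let $G$ be the Green function of $2\kappa_\Omega$ at rate $0$. For bounded $v$, the equation is equivalent to $v=G*((\gamma-A)v+P_\Lambda\tilde g)$. We have $\|G\|_{L^1}\le1/(4\Lambda)$, and $\|\gamma-A\|\le\Lambda$ on $P_\Lambda H$. So there is exactly one bounded solution, and it satisfies
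\[
\sup|v|_V\le(1+\Lambda)^\alpha\Lambda^{-1}|g|_\gamma .
\]
Apply Corollary~\ref{cor:shift} with $k'=-\mu\delta_0$ to each eigenvalue $\mu\le\Lambda$ of $A$. It shows that each eigenvector contributes $m\Omega/\pi+O(1)$ dimensions to $E$.

On the complement the equation reads $\dot v+(A-\gamma)v=(1-P_\Lambda)\tilde g$, and
\[
\big\|e^{-(A-\gamma)t}(1-P_\Lambda)\big\|_{\mathcal L(H,V)}\le\sup_{\mu\ge\Lambda}(2\mu)^\alpha e^{-\mu t/2}\le Ct^{-\alpha}e^{-\Lambda t/4}.
\]
Integrating in $t$, we find exactly one bounded solution, with $\sup|v|_V\le C\Lambda^{\alpha-1}|g|_\gamma$. These modes contribute nothing to $E$. This proves the claim, with $\dim E\le C\Lambda\log\Lambda\cdot\mathrm{rank}\,P_\Lambda$.

Proposition~\ref{prop:criterion} therefore applies as soon as
\begin{equation}\label{eq:parq}
C\Lambda^{\alpha-1}e^{\gamma\tau}\lip(f)<1 .
\end{equation}
For (i), take $\gamma=\sigma^{-1}\log\Lambda$. Then \eqref{eq:parq} holds for large $\Lambda$ because $\tau/\sigma<1-\alpha$. By \eqref{eq:k}, $\|k\|_{L^1}\le C\Lambda^{1-a/\sigma}\log^2\Lambda\to0$.

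For (ii), take $\gamma=\Lambda/2$. Since $\tau=0$, \eqref{eq:parq} again holds for large $\Lambda$. Since $a>h/2$,
\[
\|k\|_{C^j}\le C_j'\,\Omega^{j+2}e^{-a\Lambda/2}\le C_je^{-h\Lambda/4}.\qedhere
\]
\end{proof}

\section{Conclusions}

A small delay or a small nonlinearity is not needed for a delay equation to reduce to an ordinary differential equation. Once the memory may be lengthened by any positive amount, such a reduction exists on an open and dense set, and it is analytic on a $C^1$-dense set. What grows with the required accuracy is the dimension, and Theorem~\ref{thm:sharp} identifies the exponent of this growth.

These results do not give an inertial manifold for a prescribed, unperturbed equation. By Theorem~\ref{thm:sharp}(ii), no general theorem of that kind can hold for spectral inertial manifolds. Likewise, the Navier--Stokes example does not decide the question for the equations without memory.

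We leave two questions open. The kernels used here change sign, and for population models it would be useful to have Theorem~\ref{thm:generic} for generic probability densities. Also, our manifolds of higher smoothness are obtained by perturbations that are small only in $C^1$. We do not know whether equations with a $C^r$ inertial manifold are dense in $\XX^r_\circ$ for $r\ge2$.

\appendix
\section{Proof of Proposition~\ref{prop:criterion}}\label{sect:appendix}

We use the Lyapunov--Perron method on the whole line. The cutoff argument in Step 3 follows \cite{Zel14}. We write $R[x]$ for the function $t\mapsto R(x_t)$.

\emph{Step 1: uniqueness.} Let $x$ and $z$ solve \eqref{eq:F} on $\R$, with $x-z\in BC^\gamma(\R)$. By \ref{G1}, $x-z=\GG(R[x]-R[z])$. Hence $|x-z|_\gamma\le q|x-z|_\gamma$, and $x=z$. In particular, a point of $W^\gamma$ has only one backward solution in $BC^\gamma(\R^{\le0})$. The case $R=0$ allows us to identify $E$ with a subspace of $X$ through $e\mapsto e_0$.

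\emph{Step 2: backward solutions.} For $x\in BC^\gamma(\R^{\le0})$, extend $R[x]$ by zero to $t>0$. The result lies in $L^\infty_\gamma$, since $\gamma>0$. The function $x$ solves \eqref{eq:F} if and only if
\begin{equation}\label{eq:LP}
x=e+(\GG R[x])|_{\R^{\le0}}\qquad\text{for some }e\in E .
\end{equation}
For each $e$, the contraction principle gives a unique solution $x=U(e)$, with
\[
\lip(U)\le\frac1{1-q},\qquad\lip(U-\id)\le\frac q{1-q}.
\]
Thus $W^\gamma$ is the image of the Lipschitz map $K(e)=U(e)_0$. Translating solutions in time shows that $\varphi_t(W^\gamma)=W^\gamma$, and $\varphi_t|_{W^\gamma}$ is injective by Step 1.

\emph{Step 3: tracking.} Let $x$ be the forward solution with $x_0=u\in X$. Let $z$ be an entire solution whose past lies in $BC^\gamma(\R^{\le0})$. Choose a smooth $\zeta:\R\to[0,1]$ with $\zeta=0$ for $t\le0$ and $\zeta=1$ for $t\ge1$. The function $w=z+\zeta(x-z)$ is defined on $\R$ and satisfies $\dot w+Aw=F(w_t)+g$, where
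\[
g=(1-\zeta)F(z_t)+\zeta F(x_t)-F(w_t)+\dot\zeta\,(x-z).
\]
The error $g$ is supported in $[0,1+h]$ and is bounded by $C|u-z_0|_X$. The equation
\[
y=\GG\big(R[w+y]-R[w]-g\big)
\]
has a unique solution $y\in BC^\gamma(\R)$ by contraction, and $|y|_\gamma\le C|u-z_0|_X$. Then $\bar x=w+y$ solves \eqref{eq:F} on $\R$, its value $\bar x_0$ lies in $W^\gamma$, and
\[
|x_t-\bar x_t|_X\le Ce^{-\gamma t}|u-z_0|_X,\qquad t\ge0 .
\]
By Step 1, $\pi(u):=\bar x_0$ is the only point of $W^\gamma$ whose orbit is $O(e^{-\gamma t})$-close to that of $u$. Hence $\pi$ is independent of $z$, fixes $W^\gamma$ pointwise and commutes with $\varphi_t$. Taking the infimum over $z_0\in W^\gamma$ gives the estimate in \ref{I3}.

\emph{Step 4: the graph property.} Apply Step 3 with $R=0$. The resulting retraction is a bounded linear projection $P$ onto $E$. Its kernel consists of the initial values whose linear solution is $O(e^{-\gamma t})$. The function $\GG R[x]$ in \eqref{eq:LP} solves the homogeneous linear equation for $t\ge0$, so its segment at time $0$ lies in $\ker P$. Therefore $P\circ K=\id$, which proves \ref{I1}.

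The inverse of $\varphi_t|_{W^\gamma}$ is the Lipschitz map $u\mapsto U(Pu)_{-t}$, which proves \ref{I2}. If $u_j\to u$, the points $\pi(u_j)$ are bounded, and hence precompact in $W^\gamma$. Every limit point tracks $u$ at rate $\gamma$, so it equals $\pi(u)$. Thus $\pi$ is continuous, which completes \ref{I3}.

\emph{Step 5: smoothness.} Let $F$ be $C^1$, and let $e,d\in E$. By the contraction argument of Steps 2 and 4, the variational equation
\begin{equation}\label{eq:var}
\dot y+Ay=DF(U(e)_t)\,y_t,\qquad t\le0,
\end{equation}
has exactly one solution $y^d\in BC^\gamma(\R^{\le0})$ with $Py^d_0=d$. It depends linearly on $d$.

Let $e_j\ne e_j'$ both tend to $e$, with $(e_j-e_j')/|e_j-e_j'|\to d$. The quotients
\[
y^j=\frac{U(e_j)-U(e_j')}{|e_j-e_j'|}
\]
are bounded in $BC^\gamma(\R^{\le0})$. They solve linear equations whose coefficients are uniformly bounded and converge for each $t$ to those of \eqref{eq:var}. They are precompact for locally uniform convergence in $V$. This follows from the Arzel\`a--Ascoli theorem, together with the compactness and smoothing of $e^{-At}$ in the parabolic case.

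By dominated convergence in the mild formulation, every limit solves \eqref{eq:var}. It also lies in $BC^\gamma(\R^{\le0})$ and has projection $d$, so it equals $y^d$. Since the unit sphere of $E$ is compact, the map $e\mapsto U(e)|_{[-T,0]}$ is strictly differentiable at every point, for each $T>0$. It is therefore $C^1$, and so is $K$.

\emph{Step 6: tangency.} In the DDE case, let $K(e)$ be a stationary state. Then \eqref{eq:var} is the autonomous linearization at that state. By Step 1, applied to this linear equation, it has no eigenvalue on $\re\lambda=-\gamma$. The tangent space consists of the initial values of its solutions in $BC^\gamma(\R^{\le0})$. By the spectral decomposition \cite[Chapter IV]{DGVW95}, this is the spectral subspace of $\re\lambda>-\gamma$. This proves \ref{I4}. \qed

\end{document}
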